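\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\newtheorem{teo}{Theorem}
\newtheorem{fact}{Fact}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\mathbf{P}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\ve}{\mathbf{e}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\numberwithin{equation}{section}

\title{\textbf{On the Brownian infimum of stable processes with one-sided jumps}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A planar strictly stable process of index $\alpha\in\,]1,2[$ without
negative jumps is shown to have, up to a change of time, the same
running infimum as a planar Brownian motion. In particular it leaves
every open upper set exactly according to harmonic measure, whatever its
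spectral measure. The same holds in higher dimensions under axial
symmetry. This follows from a theorem on centered L\'evy processes with
jumps in a cone: the exit law from one half-space determines the whole
infimum. Next, we condition the stable process to stay in a cone and to
hit $0$ continuously. Finally, we prove that for centered planar random
walks with steps bounded below, a non-degenerate scaling limit of the
exit laws can only be Brownian.
\end{abstract}

\noindent\textbf{MSC:} 60 G 18, 60 G 52 (60 G 51, 60 J 45).

\section{Introduction}

This paper is about the infimum of self-similar Markov processes in
several dimensions. For the coordinatewise order of $\R^d$, a path has in
general many minimal points and no smallest one. Its running infimum is
therefore a set,
\[
I_t=\overline{\{X_s,\ s\le t\}}+\R^d_+,\qquad t\ge0 .
\]
In the plane, $I_t$ is the region above a random staircase.

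On the half-line, the links between the infimum and the conditionings of a
self-similar process were established by Chaumont~\cite{ch} for stable
processes, and by Chaumont and Rivero~\cite{cr} for a large class of
positive self-similar Markov processes. For stable processes without
negative jumps their results take the following form.

\begin{fact}\label{f1}
Let $X$ be a real strictly stable process of index $\alpha\in\,]1,2]$ with
no negative jumps. Its running infimum is continuous. The law
$\p^\uparrow$ of $X$ conditioned to stay positive is the Doob transform of
the killed process by $h(x)=x$, and
$\p^\uparrow_x(\inf X<\epsilon)=\epsilon/x$ for $\epsilon\le x$. Given the
latter event, the pre-minimum process converges as $\epsilon\to0$ to the
transform of $\p^\uparrow$ by $x^{-1}$, which hits $0$ continuously.
\end{fact}

None of these formulas involves $\alpha$. On the line the reason is
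trivial: a process that cannot jump out of $]a,\infty[$ leaves it at the
point $a$. In the plane, a process that cannot jump out of a domain still
has a whole curve on which to choose its exit point. One would expect
that choice to depend in a complicated way on the L\'evy measure.

Our main result is that it does not. \emph{To every planar strictly stable
process of index $\alpha\in\,]1,2[$ without negative jumps, not confined
to a line, there corresponds a Brownian motion with the same exit law from
every open set $D$ such that $D+\R^2_+\subset D$. The two processes can be
coupled so that their running infima go through exactly the same sets.}
Thus these exit laws can be computed by conformal mapping, and they depend
on the index and on the spectral measure only through one complex number.
This is proved in Section~\ref{sstable}, together with a version for
axially symmetric processes in any dimension.

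The closest earlier result that we know is due to Duplantier, Miller and
Sheffield~\cite[Proposition~1.13]{dms}; see also
\cite[Theorem~3.5]{dpw}. Stable processes had been found before at the
cone times of Brownian motion by Le Gall~\cite{lg}.

\begin{fact}\label{f2}
Let $1<\alpha<2$, and let $B$ be a planar Brownian motion with correlation
$-\cos(\pi/\alpha)$. Remove the time intervals $]s,t[$ during which both
coordinates of $B-B_s$ are positive. What remains of $B$, parametrized by
local time, is a pair of independent $\alpha$-stable processes without
negative jumps.
\end{fact}

For independent coordinates our planar result can be read from
Fact~\ref{f2}. We treat all spectral measures, by a different method. In
Section~\ref{srigid} we consider arbitrary centered L\'evy processes in
$\R^d$ with jumps in a proper cone, and we prove that the exit law from a
single half-space determines the law of the running infimum up to a change
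of time. For a planar stable process, scaling forces that exit law to be a
Cauchy law, as it does for Brownian motion (Spitzer~\cite{sp}). By
contrast, the exit laws from \emph{all} open sets determine the process
itself up to a change of time~\cite{bgm}.

Three ideas are borrowed from elsewhere. The zeros of the Laplace exponent
are the basic object of the kernel method of queueing theory~\cite{cb}.
Our treatment of unions of domains is Schwarz's alternating method. The
principle that equal exit laws lead to equal hulls was used by Lawler,
Schramm and Werner~\cite{lsw} to compare $\mathrm{SLE}_6$ with reflected
Brownian motion.

Sections~\ref{scond} and~\ref{stime} contain applications to cones. Stable
processes in cones have been studied in the isotropic case
in~\cite{bb,krs}, and in a non-symmetric case in~\cite{le}. In those works
the harmonic function and its degree are in general not explicit. Here they
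are the classical ones, and we obtain a multidimensional form of
Fact~\ref{f1}. In Section~\ref{swalk} we prove a limit theorem for random
walks in which no domain of attraction is assumed.

\section{Some preliminaries on L\'evy processes with jumps in a cone}

Let $d\ge2$. We fix a closed convex cone $\Gamma\subset\R^d$ that contains
no line and has non-empty interior $\Gamma^\circ$, and a unit vector
$\ve\in\Gamma^\circ$. The main example is $\Gamma=\R^d_+$. The set
\[
\Gamma^*=\{n\in\R^d:\ n\cdot y>0\ \text{for all}\ y\in\Gamma\setminus\{0\}\}
\]
is a non-empty open convex cone. The dot product is extended bilinearly to
$\mathbb C^d$.

An \emph{upper set} is an open set $D\ne\emptyset,\R^d$ such that
$D+\Gamma\subset D$. It is the region above a Lipschitz graph in the
direction $\ve$, and it satisfies
\[
\overline D+\Gamma^\circ\subset D,\qquad z-\Gamma\subset D^c\quad\text{for}\ z\notin D .
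\]
Finite unions and intersections of upper sets are upper sets.

Let $X$ be a L\'evy process in $\R^d$, with law $\p_x$ when started from
$x$, and put $\p=\p_0$. Its filtration $(\mathcal F_t)$ is completed in the
usual way. We assume that
\[
\text{(H)}\quad\begin{cases}
\text{the L\'evy measure $\nu$ of $X$ is carried by $\Gamma$},\\
\E|X_1|<\infty\ \text{and}\ \E X_1=0,\\
\text{$X$ is not confined to a hyperplane.}
\end{cases}
\]
By a \emph{Brownian motion} we mean a centered one with an arbitrary
non-singular covariance matrix. It satisfies (H), and it leaves every upper
set in finite time, at a boundary point. We write
\[
\tau_D=\inf\{t\ge0:X_t\notin D\},\qquad
\omega_D(x,\dd y)=\p_x(X_{\tau_D}\in\dd y,\ \tau_D<\infty),
\]
and $I_t=\overline{\{X_s,\ s\le t\}}+\Gamma$. A superscript indicates the
process when there are several. The letters $c,K$ denote positive
constants whose values may change.

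We often use quasi-left continuity: if stopping times $T_k$ increase to
$T$, then $X_{T_k}\to X_T$ a.s.\ on $\{T<\infty\}$, see
\cite[Chapter~I]{be}. It implies that $\tau_{D_k}\uparrow\tau_D$ a.s.\ when
open sets $D_k$ increase to $D$.

For $\re\theta\in\overline{\Gamma^*}$ we have
$\E e^{-\theta\cdot X_t}=e^{t\psi(\theta)}$, where
\begin{equation}\label{lk}
\psi(\theta)=\tfrac12\,\theta\cdot A\theta+
\int\big(e^{-\theta\cdot y}-1+\theta\cdot y\big)\,\nu(\dd y),
\end{equation}
see \cite[Theorem~25.17]{sa}. The function $\psi$ is holomorphic in the
tube $\mathbb T=\Gamma^*+i\R^d$.

Let $n\in\Gamma^*$ and $T_r=\inf\{t:n\cdot X_t\le-r\}$, $r\ge0$. The process
$n\cdot X$ is centered, is not zero, and has no negative jumps. Hence
$T_r<\infty$ and $n\cdot X_{T_r}=-r$, $\p$-a.s. By the strong Markov
property the laws of the $X_{T_r}$ form a convolution semigroup, which is
left-continuous in $r$. So there is a unique continuous function $\Phi_n$
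with
\[
\E e^{-i\xi\cdot X_{T_r}}=e^{-r\Phi_n(\xi)},\qquad r\ge0,\ \xi\in\R^d .
\]
It satisfies $\re\Phi_n\ge0$ and
\begin{equation}\label{shift}
\Phi_n(-\xi)=\overline{\Phi_n(\xi)},\qquad
\Phi_n(\xi+sn)=\Phi_n(\xi)-is,\quad s\in\R .
\end{equation}

\begin{lemma}\label{lroot}
For $n\in\Gamma^*$ and $\xi\in\R^d$, the function $z\mapsto\psi(zn+i\xi)$
vanishes at $\Phi_n(\xi)$, and has no other zero in $\{\re z>0\}$. If
$\re\Phi_n(\xi)>0$, this zero is simple.
\end{lemma}

\begin{proof}
Put $z=\Phi_n(\xi)$ and $\theta=zn+i\xi$. The Markov property gives
\[
\E\big(e^{-i\xi\cdot X_{T_r}}\,\big|\,\mathcal F_{t\wedge T_r}\big)
=e^{-rz}e^{-\theta\cdot X_{t\wedge T_r}},
\]
so $\E e^{-\theta\cdot X_{t\wedge T_r}}=1$. The variable
$\sup_{s\le t}|e^{-\theta\cdot X_s}|$ is integrable by Doob's inequality.
Letting $r\to\infty$, we get $e^{t\psi(\theta)}=1$ for all $t$, that is,
$\psi(\theta)=0$.

Now suppose that $\re z>0$ and $\psi(zn+i\xi)=q\ge0$. The martingale
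$e^{-qt-(zn+i\xi)\cdot X_t}$ is bounded up to time $T_r$, whence
\[
\E e^{-qT_r-i\xi\cdot X_{T_r}}=e^{-rz},\qquad r\ge0 .
\]
So each value $q\ge0$ is taken at most once in $\{\re z>0\}$, and the value
$0$ can only be taken at $\Phi_n(\xi)$. Near a multiple zero, every small
$q>0$ would be taken at two distinct points at least.
\end{proof}

\begin{lemma}\label{llim}
\begin{enumerate}
\item[$(i)$] Each of the cones $\Gamma^\circ$ and $-\Gamma^\circ$ meets the
support of $X_k$ for some integer $k\ge1$.
\item[$(ii)$] Let $D$ be an upper set, and let $S_k$ be stopping times that
increase to $\tau_D$, $\p_x$-a.s. For every continuous $f$ with compact
support,
\[
\E_x\big(f(X_{S_k}),\ S_k<\infty\big)\longrightarrow\omega_Df(x).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
By (H), the origin is interior to the convex hull of the support of $X_1$.
So $\ve$ and $-\ve$ are positive combinations of points of this support.
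Approximating the coefficients by rationals and clearing denominators
gives $(i)$.

Let $u(x)=\p_x(\tau_D<\infty)$. If $s\in-\Gamma^\circ$ is in the support of
$X_k$, then $js$ is in the support of $X_{jk}$. Any bounded set translated
by $js$ lies in $D^c$ for large $j$. Hence $u$ is bounded away from $0$ on
compact sets.

On $\{S_k<\infty\}$ we have
$u(X_{S_k})=\p_x(\tau_D<\infty\,|\,\mathcal F_{S_k})$, and the right-hand
side tends a.s.\ to $1_{\{\tau_D<\infty\}}$. Therefore, on
$\{\tau_D=\infty\}$, either $S_k=\infty$ eventually or
$|X_{S_k}|\to\infty$. On $\{\tau_D<\infty\}$ we have
$X_{S_k}\to X_{\tau_D}$. Bounded convergence gives $(ii)$.
\end{proof}

\section{Exit laws and the running infimum}\label{srigid}

In this section $X$ and $Y$ are two L\'evy processes that satisfy (H) with
the same cone $\Gamma$. We first pass from one half-space to all of them.

\begin{lemma}\label{lprop}
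If $\Phi^X_{n_0}=\Phi^Y_{n_0}$ for some $n_0\in\Gamma^*$, then
$\Phi^X_n=\Phi^Y_n$ for every $n\in\Gamma^*$.
\end{lemma}

\begin{proof}
We begin by setting aside the lattice frequencies. Let
\[
\Lambda=\{\eta\in\R^d:\psi^X(i\eta)=0\}
=\{\eta:\ \eta\cdot X_t\in2\pi\mathbb Z\ \text{for all}\ t,\ \p\text{-a.s.}\}.
\]
This closed subgroup contains no line, by (H), so it is discrete. Its
linear span does not meet $\Gamma^*$. Indeed, if $n$ is in the span, then
$n\cdot X$ takes countably many values, while for $n\in\Gamma^*$ it takes
every negative value. By the Hahn--Banach theorem, there is a hyperplane
$V\supset\Lambda$ disjoint from $\Gamma^*$.

Fix $\xi\in V\setminus\Lambda$. We claim that $\re\Phi^X_n(\xi)>0$ for
every $n\in\Gamma^*$. If $\Phi^X_n(\xi)=is$ with $s$ real, then
$\xi+sn\in\Lambda\subset V$ by Lemma~\ref{lroot}. This forces $s=0$ and
$\xi\in\Lambda$, a contradiction. Thus
\[
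\theta(n)=\Phi^X_n(\xi)\,n+i\xi
\]
is a zero of $\psi^X$ in $\mathbb T$. By Lemma~\ref{lroot} and the implicit
function theorem, $\theta(n)$ is a real-analytic function of
$n\in\Gamma^*$.

Write the points of $\mathbb C^d$ as $zn_0+iw$, with $z\in\mathbb C$ and
$w\in V+iV$. By the implicit function theorem again, the zeros of $\psi^X$
near $\theta(n_0)$ are exactly the points $\varphi(w)n_0+iw$, where
$\varphi$ is holomorphic in a small ball around $\xi$ and $\re\varphi>0$.
For real $w$, Lemma~\ref{lroot} gives
$\varphi(w)=\Phi^X_{n_0}(w)=\Phi^Y_{n_0}(w)$. So the holomorphic function
\[
w\longmapsto\psi^Y(\varphi(w)n_0+iw)
\]
vanishes for real $w$, and therefore identically. It follows that
$\psi^Y(\theta(n))=0$ for $n$ near $n_0$, and by analyticity for all $n$ in
the connected set $\Gamma^*$.

Lemma~\ref{lroot}, applied to $Y$, now gives $\Phi^Y_n(\xi)=\Phi^X_n(\xi)$.
This extends to $\xi\in V$ by continuity, and to $\R^d=V+\R n$
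by~\eqref{shift}.
\end{proof}

Let $\mathcal U$ be the family of upper sets $D$ such that
$\omega^X_D(x,\cdot)=\omega^Y_D(x,\cdot)$ for all $x\in\R^d$. It is
invariant under translations.

\begin{lemma}\label{llattice}
If $D_1,D_2\in\mathcal U$, then $D_1\cup D_2\in\mathcal U$ and
$D_1\cap D_2\in\mathcal U$.
\end{lemma}

\begin{proof}
Let $\omega_1,\omega_2$ be the common exit kernels of $D_1,D_2$, and put
$U=D_1\cup D_2$. Let $S_0=0$, and let $S_k$ be the first time
$t\ge S_{k-1}$ at which the process is outside $D_1$ if $k$ is odd, or
outside $D_2$ if $k$ is even. Then $S_k\le\tau_U$. If $\lim S_k$ is finite,
quasi-left continuity shows that the process is outside both sets at that
time. So $S_k\uparrow\tau_U$. By Lemma~\ref{llim}, for either process,
\begin{equation}\label{schwarz}
(\omega_1\omega_2)^kf\longrightarrow\omega_Uf\quad\text{pointwise},\qquad f\in C_c(\R^d).
\end{equation}
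Hence $U\in\mathcal U$.

Now let $D=D_1\cap D_2$, fix $x$, and put
$\delta=\omega^X_D(x,\cdot)-\omega^Y_D(x,\cdot)$. The strong Markov
property gives $\omega_D\omega_j=\omega_j$ for either process. Thus
$\delta\omega_1=\delta\omega_2=0$. Write
$\delta=\delta_0+\delta_1+\delta_2$, where the three terms are the
restrictions of $\delta$ to $U^c$, $D_1\setminus D_2$ and
$D_2\setminus D_1$. Since $\omega_j$ does not move points outside $D_j$, the
two equations read
\begin{equation}\label{two}
\delta_1\omega_1=-\delta_0-\delta_2,\qquad
\delta_2\omega_2=-\delta_0-\delta_1 .
\end{equation}
Consequently $\delta_1\omega_1\omega_2=-\delta_0-\delta_2\omega_2=\delta_1$.
Iterating and using~\eqref{schwarz}, we find $\delta_1=\delta_1\omega_U$.
The left-hand side is carried by $U$ and the right-hand side by $U^c$, so
$\delta_1=0$. By~\eqref{two}, $\delta_0+\delta_2=0$ as well. Hence
$\delta=0$.
\end{proof}

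We can now state the main result of this section.

\begin{teo}\label{trigid}
Let $X$ and $Y$ satisfy $(H)$. The following are equivalent.
\begin{enumerate}
\item[$(i)$] For some $n\in\Gamma^*$, the two processes started from $0$
have the same exit law from the half-space $\{x:n\cdot x>-1\}$.
\item[$(ii)$] They have the same exit law from every upper set, for every
starting point.
\item[$(iii)$] They can be constructed on one probability space, both
started from $0$, in such a way that
\[
\{I^X_t,\ t\ge0\}=\{I^Y_t,\ t\ge0\}\qquad\text{a.s.}
\]
\end{enumerate}
\end{teo}

\noindent Both families in $(iii)$ increase with $t$, so their common sets
are visited in the same order.

\medskip
\noindent{\it Proof that $(i)$ implies $(ii)$.} By Lemma~\ref{lprop},
$\mathcal U$ contains every half-space $\{n\cdot x>a\}$ with
$n\in\Gamma^*$. Let $(n_j)$ be dense in $\Gamma^*$. By
Lemma~\ref{llattice}, the sets $\bigcap_{j\le k}\{n_j\cdot x>0\}$ belong to
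$\mathcal U$. They decrease to $\Gamma'=\Gamma\setminus\{0\}$. Their exit
times are finite and decrease to the exit time from $\Gamma'$. By right
continuity, $X$ and $Y$ have the same exit laws from $\Gamma'$ and from its
translates.

The sets $\ve/k+\Gamma'$ increase, and they lie between
$\ve/k+\Gamma^\circ$ and $\Gamma^\circ$. So their exit times increase to
$\tau_{\Gamma^\circ}$, and $\Gamma^\circ\in\mathcal U$ by
Lemma~\ref{llim}. Finally, an upper set $D$ is a countable union of
translates of $\Gamma^\circ$. The finite unions belong to $\mathcal U$ by
Lemma~\ref{llattice}, and then so does $D$ by Lemma~\ref{llim}.

\medskip
\noindent{\it Proof that $(ii)$ implies $(iii)$.} Let $\mathcal K$ be the
space of sets $F+\Gamma$, with $F$ compact and non-empty. It is separable
for the Hausdorff distance $\mathrm d_H$. The map $t\mapsto I_t$ is
continuous in $\mathcal K$, because $X_t\in X_{t-}+\Gamma$. It leaves every
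bounded subset of $\mathcal K$, because $\inf_{s\le t}n\cdot X_s\to-\infty$.
Its range $\mathcal I^X$ is therefore closed. If $(J_j)$ is dense in
$\mathcal K$, this range is determined by the sequence
\[
W^X=\big(\mathrm d_H(J_j,\mathcal I^X)\big)_{j\ge1}.
\]

Fix $\epsilon>0$. Let $S_0=0$, and let $S_{k+1}$ be the first time after
$S_k$ at which $X$ leaves $X_{S_k}-\epsilon\ve+\Gamma^\circ$. The
increments of $(S_k)$ are i.i.d., positive and finite, so $S_k\to\infty$.
Put $G_k=\{X_{S_0},\dots,X_{S_k}\}+\Gamma$. Then
\[
G_k\subset I^X_t\subset G_k-\epsilon\ve,\qquad S_k\le t<S_{k+1}.
\]
Thus the $j$-th coordinate of $W^X$ is within $\epsilon$ of
$\inf_k\mathrm d_H(J_j,G_k)$. By $(ii)$, the random walk $(X_{S_k})$ has the
same law as its analogue for $Y$. Letting $\epsilon\to0$, we see that $W^X$
and $W^Y$ have the same law. We sample this sequence first, and then sample
$X$ and $Y$ from their conditional laws given it. Then
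$\mathcal I^X=\mathcal I^Y$ a.s.

\medskip
\noindent{\it Proof that $(iii)$ implies $(i)$.} Fix $n\in\Gamma^*$. As
$r\uparrow1$, the times $T_r$ increase strictly to $T_1$, and
$X_{T_1-}=X_{T_1}$ by quasi-left continuity. Hence $I_{T_1}$ is the
smallest element of $\mathcal I^X$ that meets $\{n\cdot x=-1\}$, and it
meets this hyperplane only at $X_{T_1}$. So the exit point can be read from
$\mathcal I^X$.\qed

\section{The infimum of a stable process}\label{sstable}

We now suppose that $X$ is strictly stable with index $\alpha\in\,]1,2[$.
Then (H) means that
\[
\psi(\theta)=\int(\theta\cdot u)^\alpha\,\sigma(\dd u),
\]
where $\sigma$ is a finite measure on the unit vectors of $\Gamma$ whose
support spans $\R^d$. Powers are taken with the principal branch.

\begin{teo}\label{tstable}
Let $X$ be strictly stable with index $\alpha\in\,]1,2[$ and satisfy $(H)$.
Assume that either
\begin{enumerate}
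\item[$(a)$] $d=2$, or
\item[$(b)$] $d\ge3$ and the law of $X$ is invariant under the rotations
about some axis.
\end{enumerate}
Then there is a Brownian motion $B$, unique up to a linear change of time,
such that for every upper set $D$ and every $x\in D$,
\[
\p_x\big(X_{\tau_D}\in\cdot\ ,\ \tau_D<\infty\big)=\p_x\big(B_{\tau_D}\in\cdot\,\big).
\]
Moreover, $X$ and $B$ can be coupled so that
$\{I^X_t,\ t\ge0\}=\{I^B_t,\ t\ge0\}$ a.s.
\end{teo}

\begin{proof}
By scaling, $\Phi_n(s\xi)=s\Phi_n(\xi)$ for $s>0$. Also
$\re\psi(i\eta)<0$ for $\eta\ne0$, so Lemma~\ref{lroot} shows that
$\re\Phi_n(\xi)>0$ whenever $\xi\notin\R n$. By Theorem~\ref{trigid}, it is
enough to find $B$ with $\Phi^B_n=\Phi^X_n$ for one $n$.

In case $(a)$, fix $n\in\Gamma^*$ and $\xi\notin\R n$, and put
$\theta=\Phi^X_n(\xi)n+i\xi$. The vectors $\re\theta$ and $\im\theta$ form a
basis of $\R^2$. Define $B$ by requiring that $\theta\cdot B$ be a standard
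complex Brownian motion. Then $\psi^B(\theta)=0$, so
$\Phi^B_n(\xi)=\Phi^X_n(\xi)$ by Lemma~\ref{lroot}. Homogeneity
and~\eqref{shift} extend this equality to all of $\R^2$.

In case $(b)$, the closed convex cone generated by the support of $\nu$ is
a circular cone contained in $\Gamma$. Replacing $\Gamma$ by this cone only
enlarges the family of upper sets, so we may do so. The unit vector $n$ of
its axis then belongs to $\Gamma^*$. By symmetry and homogeneity, there is
$a>0$ such that $\Phi^X_n(\xi)=a|\xi|$ for $\xi\perp n$. Let $B$ have
variance $1$ along $n$ and, independently, covariance $a^2\mathrm{Id}$ on
$n^\perp$. For $\xi\perp n$ we have $2\psi^B(zn+i\xi)=z^2-a^2|\xi|^2$. So
$\Phi^B_n=\Phi^X_n$, by Lemma~\ref{lroot} and~\eqref{shift}.

For uniqueness, normalize the covariance $A$ of $B$ by $n\cdot An=1$.
Solving the quadratic equation $\psi^B(zn+i\xi)=0$ gives
$\xi\cdot A\xi=|\Phi_n(\xi)|^2$, which determines $A$.
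\end{proof}

The Brownian motion is easy to identify. Let $\Gamma=\R^2_+$. If $\im w>0$,
then $e^{-i(\arg w)/2}(1,w)\in\mathbb T$. By Lemmas~\ref{lroot}
and~\ref{lprop}, $\psi^X$ and the quadratic form $\psi^B$ have the same
zeros in $\mathbb T$. Hence the equation
\begin{equation}\label{root}
\int(u_1+wu_2)^\alpha\,\sigma(\dd u)=0,\qquad\im w>0,
\end{equation}
has exactly one solution, and $B^1+wB^2$ is an isotropic complex Brownian
motion. \emph{In the coordinate $x_1+wx_2$, the exit law of $X$ from any
upper set is the usual harmonic measure.} In particular, for bounded Borel
$f$, the function $x\mapsto\E_xf(X_{\tau_D})$ solves Laplace's equation in
this coordinate, although the generator of $X$ is nonlocal and has order
$\alpha$.

\begin{remark}\label{rex}
Take $\psi(\theta)=\theta_1^\alpha+\theta_2^\alpha+\lambda(\theta_1+\theta_2)^\alpha$
with $\lambda\ge0$. The root of~\eqref{root} is $w=e^{i\beta}$, where
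$\beta\in[\pi/\alpha,\pi[$ solves
\[
2\cos(\alpha\beta/2)+\lambda\big(2\cos(\beta/2)\big)^\alpha=0 .
\]
The correlation of $B$ is $-\cos\beta$. Starting from $x$ in the open
quadrant, the first coordinate of $X$ vanishes before the second with
probability $\beta^{-1}\arg(x_1+e^{i\beta}x_2)$. For $\lambda=0$ we find
$\beta=\pi/\alpha$, in agreement with Fact~\ref{f2}.
\end{remark}

\begin{remark}
Some assumption is needed when $d\ge3$. Take $\Gamma=\R^3_+$ and
$\psi(\theta)=\theta_1^\alpha+\theta_2^\alpha+\theta_3^\alpha$. At the exit
from $\{x_1>-1\}$, the last two coordinates have Fourier transform
\[
\exp\big\{-\big(-(i\xi_2)^\alpha-(i\xi_3)^\alpha\big)^{1/\alpha}\big\}.
\]
This is not twice differentiable at $(0,1)$, whereas its analogue for any
Brownian motion is smooth away from the origin. In general,
Theorem~\ref{trigid} shows that the conclusion of Theorem~\ref{tstable}
holds if and only if the exit law from one half-space with normal in
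$\Gamma^*$ is that of a Brownian motion.
\end{remark}

\section{Conditioning to stay in a cone and to hit $0$ continuously}\label{scond}

In this section and the next we assume that
\[
\text{(H')}\quad\begin{cases}
\text{$X$ is strictly stable, $1<\alpha<2$, and satisfies (H)},\\
\text{$X$ has the exit laws of standard Brownian motion from upper sets},\\
\text{$C$ is an upper set, $C$ is a cone, and $\nu(C)>0$.}
\end{cases}
\]
For the processes of Theorem~\ref{tstable}, the second condition holds
after a linear change of coordinates. The cone $C$ need not be convex. Some
statements also require
\[
\text{(H'')}\qquad\overline C\cap(-\Gamma)=\{0\}.
\]
We write $\tau=\tau_C$, and $(P_t)$ for the semigroup of $X$ killed at
$\tau$.

Let $\phi>0$ be the first Dirichlet eigenfunction of the spherical
Laplacian on $C\cap\{|x|=1\}$. Write its eigenvalue as $p(p+d-2)$ with
$p>0$, and put
\[
h(x)=|x|^p\phi(x/|x|),\qquad\gamma=d-2+2p,\qquad h^*(x)=|x|^{-\gamma}h(x).
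\]
The functions $h$ and $h^*$ are harmonic in $C$ in the classical sense, and
vanish on $\partial C\setminus\{0\}$. For a planar wedge of opening $\beta$
we have $p=\pi/\beta$.

We use the boundary Harnack principle for Lipschitz domains~\cite{jk} in
the following form. Let $u$ be positive, bounded and harmonic in
$C\cap\{|x|<r\}$, and vanish continuously on $\partial C\cap\{0<|x|<r\}$.
Then $u/h$ lies between two positive constants on $C\cap\{|x|\le r/2\}$,
and has a limit at $0$. The Kelvin transform gives a version at infinity.
Let $u$ be positive and harmonic in $C\cap\{|x|>r\}$, vanish continuously
on $\partial C\cap\{|x|>r\}$, and satisfy $u(x)\le K|x|^{2-d}$. Then $u/h^*$
is bounded on $C\cap\{|x|\ge2r\}$ and has a positive limit at infinity.

Let $\rho_\epsilon$ be the hitting time of $\epsilon\ve-\Gamma$. The event
$\{\rho_\epsilon<\infty\}$ plays the role of $\{\inf X<\epsilon\}$ in
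Fact~\ref{f1}. Consider
\[
u_R(x)=\p_x(|X_\tau|>R),\qquad v_\epsilon(x)=\p_x(|X_\tau|<\epsilon),\qquad
g_\epsilon(x)=\E_xh(X_{\tau\wedge\rho_\epsilon}).
\]
Since $C\setminus(\epsilon\ve-\Gamma)$ is an upper set, all three functions
are the same as for Brownian motion. Under (H''), the set
$\overline C\cap(\ve-\Gamma)$ is compact. Scaling and the boundary Harnack
principle therefore give constants $c_1,c_2,c_3>0$ such that, as
$R\to\infty$ and $\epsilon\to0$,
\begin{align}
R^pu_R(x)&\to c_1h(x), & R^pu_R(x)&\le K|x|^p, && x\in\overline C,\label{eu}\\
\epsilon^{p-\gamma}v_\epsilon(x)&\to c_2h^*(x), &
\epsilon^{p-\gamma}v_\epsilon(x)&\le K|x|^{p-\gamma}, && x\in C,\label{ev}\\
\epsilon^{-\gamma}g_\epsilon(x)&\to c_3h^*(x), &
\epsilon^{-\gamma}g_\epsilon(x)&\le K|x|^{p-\gamma}, && x\in C.\label{eg}
\end{align}
Only the last line needs (H'').

\begin{lemma}\label{lh}
We have $p<\alpha$. The function $h$ is invariant for $(P_t)$. The function
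$h^*$ is excessive, and $P_th^*\to0$ as $t\to\infty$.
\end{lemma}

\begin{proof}
The Markov property gives $u_R(x)=\E_xu_R(X_{t\wedge\tau})$. By~\eqref{eu}
and Fatou's lemma, $P_th\le h$.

Write $X=X'+J$, where $J$ is the sum of the jumps of norm greater than $1$.
Let $U\subset C$ be a ball centered at $x$. For small $t$, the process $X'$
stays in $U$ up to time $t$ with positive probability. On that event
$\tau>t$, because $J$ takes its values in $\Gamma$. Choose a closed cone
$C_0\subset C\cup\{0\}$ with $\nu(C_0)>0$. Then $h(z+y)\ge c|y|^p$ for
$z\in U$ and large $y\in C_0$. Considering the event that $J$ has exactly
one jump, we deduce from $P_th(x)<\infty$ that
\[
\int_{C_0\cap\{|y|>1\}}|y|^p\,\nu(\dd y)<\infty .
\]
Hence $p<\alpha$. Now $\sup_{s\le t}|X_s|^p$ is integrable, and dominated
convergence in~\eqref{eu} gives $P_th=h$.

Similarly, \eqref{ev} and Fatou's lemma give $P_th^*\le h^*$. As $h^*$ is
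continuous, it is excessive. The variable $X_1$ has a bounded density, and
$0<\gamma-p<d$ because $p<2$. By scaling,
\begin{equation}\label{neg}
\sup_x\E_x|X_t|^{p-\gamma}\le Kt^{(p-\gamma)/\alpha}.
\end{equation}
This proves the last assertion.
\end{proof}

Let $\p^\uparrow$ and $\p^\downarrow$ be the Doob transforms of the killed
process by $h$ and $h^*$, and let $\zeta$ denote the lifetime. Both are
laws of self-similar Markov processes, since $h$ and $h^*$ are homogeneous.
The first has infinite lifetime, and the second is its transform by
$|x|^{-\gamma}$. By (H'), their exit laws from upper sets $D\subset C$,
restricted to exits before $\zeta$, are those of the corresponding
transforms of Brownian motion.

\begin{teo}\label{tcond}
Assume $(H')$. Let $x\in C$, $t>0$ and $F\in\mathcal F_t$.
\begin{enumerate}
\item[$(i)$] $\displaystyle\lim_{R\to\infty}\p_x\big(F\,\big|\,|X_\tau|>R\big)=\p^\uparrow_x(F)$.
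\item[$(ii)$] $\p^\downarrow_x(\zeta<\infty,\ X_{\zeta-}=0)=1$, and
\[
\lim_{\epsilon\to0}\p_x\big(F,\ t<\tau\,\big|\,|X_\tau|<\epsilon\big)=\p^\downarrow_x(F,\ t<\zeta).
\]
\item[$(iii)$] If $(H'')$ also holds, then
$\p^\uparrow_x(\rho_\epsilon<\infty)\sim c_3(\epsilon/|x|)^\gamma$ as
$\epsilon\to0$, and
\[
\lim_{\epsilon\to0}\p^\uparrow_x\big(F,\ t<\rho_\epsilon\,\big|\,\rho_\epsilon<\infty\big)
=\p^\downarrow_x(F,\ t<\zeta).
\]
\end{enumerate}
\end{teo}

\begin{proof}
We have $\p^\uparrow_x(\rho_\epsilon<\infty)=g_\epsilon(x)/h(x)$, so the
estimate in $(iii)$ is~\eqref{eg}. By the Markov property, the three
conditional probabilities are
\[
\frac{\E_x(u_R(X_{t\wedge\tau}),\,F)}{u_R(x)},\qquad
\frac{\E_x(v_\epsilon(X_t),\,F,\,t<\tau)}{v_\epsilon(x)},\qquad
\frac{\E_x(g_\epsilon(X_t),\,F,\,t<\tau\wedge\rho_\epsilon)}{g_\epsilon(x)} .
\]
The sets $C\setminus(\epsilon\ve-\Gamma)$ increase to $C$, so
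$\tau\wedge\rho_\epsilon\uparrow\tau$. The three limits now follow by
dominated convergence, from \eqref{eu}--\eqref{neg} and $p<\alpha$.

It remains to prove the first assertion of $(ii)$. By Lemma~\ref{lh},
$\p^\downarrow_x(\zeta>t)=P_th^*(x)/h^*(x)\to0$. For small $\delta>0$, let
$S_\delta$ be the exit time from $C+\delta\ve$. The function $h^*$ is
bounded and harmonic on $\overline C+\delta\ve\subset C$. By (H'),
$S_\delta<\tau$ a.s.\ and $\E_xh^*(X_{S_\delta})=h^*(x)$. In other words,
$\p^\downarrow_x(S_\delta<\zeta)=1$.

Fix $\eta>0$ and let $M=\sup_{|z|\ge\eta}h^*(z)$. Under $\p^\downarrow_y$,
the probability that $|X|$ ever exceeds $\eta$ is at most $M/h^*(y)$. Hence
\[
\p^\downarrow_x\Big(\limsup_{s\uparrow\zeta}|X_s|>\eta\Big)
\le\frac{\E_x\big(h^*(X_{S_\delta})\wedge M\big)}{h^*(x)} .
\]
As $\delta\to0$, $X_{S_\delta}$ tends $\p_x$-a.s.\ to $X_\tau$, which lies
in $\partial C\setminus\{0\}$ by (H'). So the right-hand side tends to $0$.
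\end{proof}

\section{The asymptotic behavior of the exit time from a cone}\label{stime}

Theorem~\ref{tstable} concerns positions only. Together with scaling,
however, it also determines the order of the tail of $\tau$. It does so
even for the dual process $-X$, which can jump out of $C$. We denote the
laws of the dual process by $\widehat\p_x$.

\begin{teo}\label{ttime}
Assume $(H')$. There are constants $c,K>0$ such that, for every $x\in C$
and all $t$ large enough (depending on $x$),
\[
c\,h(x)\,t^{-p/\alpha}\le\p_x(\tau>t)\le K\,h(x)\,t^{-p/\alpha}.
\]
If $(H'')$ also holds, then for every $x\in C$ the quantity
$t^{(p+\alpha-2)/\alpha}\,\widehat\p_x(\tau>t)$ stays between two positive
constants as $t\to\infty$.
\end{teo}

We make two observations before the proof. First, if $s$ is in the support
of $X_k$, then $(t/jk)^{1/\alpha}js$ is in the support of $X_t$ for every
$j\ge1$. Since $\alpha>1$, Lemma~\ref{llim}$(i)$ shows that the law of $X_t$
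charges every translate of $\Gamma$ and of $-\Gamma$.

Second, adding an atom to the Poisson measure of the jumps moves the path
by an element of $\Gamma$. So $\{\tau>t\}$ and $\{X_t\in\ve+\Gamma\}$ are
both increasing events under $\p_x$, and both decreasing under
$\widehat\p_x$. The Harris--FKG inequality \cite[Theorem~20.4]{lp} says that
two such events are positively correlated.

\medskip
\noindent{\it Proof of the first assertion.} The function $u_1$ is positive
and continuous in $C$, and tends to $1$ at infinity by~\eqref{ev}. So it is
bounded away from $0$ on $\ve+\Gamma$. For $x\in C$ with $|x|\le1/2$, the
two observations give
\[
Kh(x)\ge u_1(x)\ge c\,\p_x(\tau>1,\ X_1\in\ve+\Gamma)\ge c\,\p_x(\tau>1).
\]
By scaling, the upper bound holds for $t\ge(2|x|)^\alpha$. Since
$p<\alpha$, it follows that $\E_x(\tau\wedge t)\le Kh(x)t^{1-p/\alpha}$ for
large $t$.

Let $f$ be a smooth function with values in $[0,1]$, equal to $0$ on
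$\{|y|\le1/2\}$ and to $1$ on $\{|y|\ge1\}$. The generator of $X$ applied
to $f(\cdot/R)$ is bounded by $KR^{-\alpha}$. For $R\ge2|x|$, Dynkin's
formula yields
\[
c\,h(x)R^{-p}\le u_R(x)\le\p_x(\tau>t)+\E_xf(X_{\tau\wedge t}/R)
\le\p_x(\tau>t)+KR^{-\alpha}\E_x(\tau\wedge t).
\]
Taking $R=Mt^{1/\alpha}$, we obtain for large $t$
\[
\p_x(\tau>t)\ge(cM^{-p}-KM^{-\alpha})\,h(x)\,t^{-p/\alpha}.
\]
A large fixed $M$ gives the lower bound.

\medskip
\noindent{\it Proof of the second assertion.} Put
\[
k_t(y)=h^*(y)-P_th^*(y)=h^*(y)\,\p^\downarrow_y(\zeta\le t).
\]
The function $k_1\le h^*$ is integrable near $0$. We claim that it decays
exponentially. By Theorem~\ref{tcond}$(ii)$, $\rho_1<\zeta$ a.s.\ under
$\p^\downarrow$. For $y\in C\setminus(\ve-\Gamma)$ it follows that
\[
k_1(y)\le\E_y\big(h^*(X_{\rho_1}),\ \rho_1\le1,\ \rho_1<\tau\big)\le K\,\p_y(\rho_1\le1).
\]
Here we used that $X$ leaves $C\setminus(\ve-\Gamma)$ at a boundary point,
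hence away from $0$. By (H''), the distance from $y\in C$ to $-\Gamma$ is at
least $c|y|$. So there is a unit vector $n\in\overline{\Gamma^*}$ with
$n\cdot y\ge c|y|$. Doob's inequality for $e^{-n\cdot X}$ gives
$\p_y(\rho_1\le1)\le e^{1+\psi(n)-c|y|}$, which proves the claim.

By scaling, $\int_Ck_t=\kappa t^{1-q}$, where $q=(p+\alpha-2)/\alpha<1$ and
$\kappa<\infty$. Since $k_t\uparrow h^*$, scaling also shows that
$\int_{\delta\ve+\Gamma}k_1>0$ for some $\delta>0$. Put
$s(y,t)=\widehat\p_y(\tau>t)$. The killed processes $X$ and $-X$ are in
duality with respect to Lebesgue measure \cite[Theorem~II.5]{be}, and
$P_tk_1=k_{t+1}-k_t$. Hence, as $t\to\infty$,
\begin{equation}\label{dual}
\int_Ck_1(y)\,s(y,t)\,\dd y=\kappa\big((t+1)^{1-q}-t^{1-q}\big)\sim\kappa(1-q)\,t^{-q}.
\end{equation}
The left-hand side is bounded, so $q\ge0$.

The function $s(y,t)$ does not decrease when an element of $\Gamma$ is
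added to $y$, and $s(r\ve,t)=s(\ve,tr^{-\alpha})$. Restricting the integral
in~\eqref{dual} to $\delta\ve+\Gamma$, we get $s(\ve,t)\le Kt^{-q}$ for
large $t$, and so for all $t>0$. Choose $M$ such that $M|y|\ve-y\in\Gamma$
for every $y$. Then
\[
s(y,t)\le s(M|y|\ve,t)\le K|y|^{\alpha q}t^{-q},
\]
which is the upper bound.

For a large fixed $N$, this bound and the decay of $k_1$ show that
$\{|y|>N\}$ contributes at most half of~\eqref{dual} for large $t$. The
remaining part is at most $\kappa\,s(MN\ve,t)$. So $s(\ve,t)\ge ct^{-q}$
for large $t$. Finally, for $x\in C$ and small $t_0$, the two observations
give $\widehat\p_x(\tau>t_0,\ X_{t_0}\in\ve+\Gamma)>0$. The Markov property
transfers the lower bound from $\ve$ to $x$.\qed

\begin{remark}
In Remark~\ref{rex} with $\lambda>0$, the quadrant has $p=\pi/\beta$. With
$\lambda=0$, the complement of the closed negative quadrant becomes a wedge
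of opening $2\pi-\pi/\alpha$. So the larger of two independent copies of a
stable process without negative jumps stays positive up to time $t$ with
probability of order $t^{-1/(2\alpha-1)}$.
\end{remark}

\section{The asymptotic behavior of the exit laws of planar random walks}\label{swalk}

Let $d=2$, and let $S$ be a centered random walk started from $0$ and not
confined to a line. We assume that $S_1\in\Gamma-k\ve$ a.s., for some
constant $k$. No regularity of the tails is required. The next result says
that if one exit law has a non-degenerate scaling limit, then all of them
converge, and the limits are harmonic measures.

\begin{teo}\label{twalk}
Let $n\in\Gamma^*$ and $N(r)=\inf\{j:n\cdot S_j\le-r\}$. Suppose that
$S_{N(R)}/R$ converges in law, as $R\to\infty$, to a non-constant variable
$Z$. Then there is a Brownian motion $B$ such that, for every upper set $D$
containing $0$ and every bounded continuous $f$,
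\[
\lim_{R\to\infty}\E\big(f(S_{\tau_{RD}}/R),\ \tau_{RD}<\infty\big)=\E f(B_{\tau_D}).
\]
\end{teo}

\begin{proof}
{\it Step 1: definition of $B$.} For fixed $\xi$, put
$\chi_R(r)=\E\exp(-i\xi\cdot S_{N(rR)}/R)$. The family $S_{N(r)}/(1+r)$,
$r\ge0$, is tight. Hence $\chi_R(r)\to\E e^{-ir\xi\cdot Z}$, locally
uniformly in $r\ge0$. The overshoots of $n\cdot S$ below a level are
bounded, so the strong Markov property shows that the limit is
multiplicative in $r$. It therefore equals $e^{-r\Phi(\xi)}$, with $\Phi$
positively homogeneous.

Fix $\xi_0\notin\R n$. Since $n\cdot Z=-1$ and $Z$ is not constant,
$\re\Phi(\xi_0)>0$. Put $\theta_0=\Phi(\xi_0)n+i\xi_0$, and define $B$ by
requiring that $\theta_0\cdot B$ be a standard complex Brownian motion.

\smallskip
{\it Step 2: compactness.} Let $\nu_R$ be the multiple of the law of
$S_1/R$ for which $m_R(\dd y)=(|y|^2\wedge|y|)\nu_R(\dd y)$ is a probability
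measure. Let $X^R$ be the compound Poisson process with L\'evy measure
$\nu_R$. It has the same exit laws as $S/R$.

In polar coordinates, regard $m_R$ as a measure on the compact space
$[0,\infty]\times\mathbb S^1$. Every sequence $R\to\infty$ has a
subsequence along which $m_R$ converges weakly. For $\theta\in i\R^2$, the
function
\[
\frac{e^{-\theta\cdot y}-1+\theta\cdot y}{|y|^2\wedge|y|}
\]
extends continuously to that space. Its values in the direction $u$ are
$(\theta\cdot u)^2/2$ at radius $0$ and $\theta\cdot u$ at radius $\infty$.
Along the subsequence, $X^R$ thus converges in Skorokhod's topology
\cite[Corollary~VII.3.6]{js} to a L\'evy process $Y$. Its exponent $\psi^Y$
is $b\cdot\theta$ plus an expression of the form~\eqref{lk}, with $\nu$
carried by $\Gamma$. The vector $b$ is the integral of $u$ against the
limiting mass at radius $\infty$. That mass is carried by directions in
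$\Gamma$, so it vanishes if $b=0$. As the total mass is $1$, the process
$Y$ is not zero.

\smallskip
{\it Step 3: $Y$ has the exit laws of $B$.} The jumps of $n\cdot X^R$ are
bounded below uniformly in $R\ge1$. So
$\sup_{R\ge1}\psi^{X^R}(\lambda n)<\infty$ for every $\lambda>0$. The Markov
property at time $t$ and Doob's inequality give
\[
\Big|\chi_R(r)-\E\Big(e^{-i\xi\cdot X^R_t}\chi_R\big((r+n\cdot X^R_t)^+\big)\Big)\Big|
\le2\,\p\Big(\inf_{s\le t}n\cdot X^R_s\le-r\Big)\le K_{\lambda,t}\,e^{-\lambda r}.
\]
Take $\lambda>\re\Phi(\xi)$. Let $R\to\infty$ along the subsequence,
multiply by $e^{r\Phi(\xi)}$, and let $r\to\infty$. Dominated convergence
gives $\E\exp(-(\Phi(\xi)n+i\xi)\cdot Y_t)=1$ for all $t$. Hence
\begin{equation}\label{ray}
\psi^Y(s\theta_0)=0,\qquad s>0 .
\end{equation}
Dividing by $s$ and letting $s\to0$, we get $b\cdot\theta_0=0$. Since
$\re\theta_0$ and $\im\theta_0$ form a basis, $b=0$.

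Suppose that $Y=Y'v$ for a real process $Y'$ and a vector $v\ne0$. If $Y'$
is continuous, then $\psi^Y(\theta_0)$ is a positive multiple of
$(\theta_0\cdot v)^2\ne0$, which contradicts~\eqref{ray}. Otherwise we may
take $v\in\Gamma$. Then~\eqref{ray} says that the Laplace exponent of $Y'$
vanishes on a ray in the open right half-plane. It must vanish identically,
which is again a contradiction.

So $Y$ satisfies (H). By~\eqref{ray}, Lemma~\ref{lroot} and~\eqref{shift},
$\Phi^Y_n=\Phi^B_n$. By Theorem~\ref{trigid}, $Y$ has the exit laws of $B$
from all upper sets. In particular it leaves each of them in finite time,
at a boundary point.

\smallskip
{\it Step 4: convergence of the exit points.} As $\epsilon\downarrow0$, the
exit times of $Y$ from $D+\epsilon\ve$ increase to $\tau_D$. They are
strictly smaller than $\tau_D$, because $\overline D+\epsilon\ve\subset D$.
Hence $Y$ is continuous at $\tau_D$, and for $s<\tau_D$ the closure of
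$Y([0,s])$ is a compact subset of $D$.

Let $\sigma_\epsilon$ be the hitting time of $-\epsilon\ve-\Gamma$ by $Y$,
and let $\sigma_0$ be its decreasing limit as $\epsilon\downarrow0$. By
Brownian scaling, $Y_{\sigma_\epsilon}\to0$ in probability, so
$Y_{\sigma_0}=0$. Moreover, $Y$ visits $-\Gamma^\circ$ immediately after
$\sigma_0$. By the strong Markov property, the same is true after time $0$.
Consequently $Y$ visits the open set $Y_{\tau_D}-\Gamma^\circ\subset D^c$
immediately after $\tau_D$.

These properties show that the exit time and the exit point from $D$ are
continuous, for Skorokhod's topology, at almost every path of $Y$. The
stated convergence thus holds along the subsequence. Its limit does not
depend on the subsequence, which completes the proof.
\end{proof}

\end{document}
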